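\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}

\title{Amalgamation of torsors and the $J$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two torsors under a semisimple group, defined over two extensions of an algebraically closed field, have the same $J$-invariant if and only if they become isomorphic over a common field extension which changes neither $J$-invariant. More generally, a given torsor acquires over a suitable extension every smaller value of the $J$-invariant which occurs at all. The results extend to groups of outer type. As an application, we determine the degrees which a quadratic form can have over the extensions of its base field.
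\end{abstract}

\maketitle

\section{Introduction}

This article describes how the $J$-invariant can change when the base field is extended.

The $J$-invariant records the rational cycles modulo a prime $p$ on the variety of Borel subgroups of a semisimple group. It was defined by Vishik for quadratic forms \cite{Vi05}, by Petrov, Semenov and Zainoulline for groups of inner type \cite{PSZ08}, by Fino for Hermitian forms \cite{Fi19}, and by Geldhauser and Zhykhovich for groups of outer type \cite{GZ}. It determines the decomposition of the motive of this variety (of the normed motive in the outer case).

The $J$-invariant can only decrease under field extensions, and the amount of the decrease has been studied for particular extensions. Function fields of flag varieties of the group itself appear in \cite{Vi05} and \cite{PS10}. Generic splitting fields of Tits algebras are the subject of \cite{Zh24} and of \cite[\S8]{GZ}. Recently Lavrenov, Sechin and Zhykhovich \cite{LSZ} used the $J$-invariant and its refinements to characterize the quadratic forms which become anisotropic Pfister neighbours over some extension.

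We consider two general questions. Which values does the $J$-invariant of a \emph{given} torsor take over all extensions of its base field? What do two torsors with the same $J$-invariant have in common?

Let $G$ be a quasi-split semisimple group over a field $k$ with a Borel subgroup $B$. We assume that $G$ is split, or that it is adjoint or simply connected and splits over a Galois extension of $p$-primary degree. Let $A$ be the Chow ring of $G/B$ modulo $p$, normed in the outer case. For a $G$-torsor $E$ over an extension of $k$ let $I(E)\subset A$ be the ideal generated by the rational cycles of positive codimension on $E/B$. Following \cite{PS21}, by the $J$-invariant of $E$ we mean the quotient $A/I(E)$ of $A$. The usual integers $j_i$ are recalled in Section~\ref{secJ}.

If two torsors $E$ and $E'$ become isomorphic over a field $\Omega$, then $I(E_\Omega)$ contains $I(E)+I(E')$. Our main result says that nothing more is forced.

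\begin{thm}\label{main}
Let $k$ be algebraically closed or, more generally, pseudo algebraically closed. Let $E$ and $E'$ be $G$-torsors over regular extensions $F$ and $F'$ of $k$. Then there is a regular extension $\Omega$ of $k$ containing $F$ and $F'$ such that
$$E_\Omega\simeq E'_\Omega\qquad\text{and}\qquad I(E_\Omega)=I(E)+I(E').$$
\end{thm}

Over an algebraically closed field every extension is regular. Versions for arbitrary base fields are Theorems~\ref{amal} and~\ref{family}.

Theorem~\ref{main} answers both questions. The values taken over the extensions of $F$ depend only on the $J$-invariant of $E$: they are all the smaller values which occur for some torsor (Corollary~\ref{values}). Moreover, the $J$-invariant is a complete invariant of torsors up to the field extensions preserving it (Corollary~\ref{complete}). We also compute the effect on the $J$-invariant of a generic reduction to an arbitrary smooth subgroup of $G$ (Corollary~\ref{subgroup}) and of forcing a given Galois extension of degree $p^s$ to split the torsor (Theorem~\ref{trunc}).

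For quadratic forms we obtain the following statement over every field of characteristic different from $2$. Here $e_i$ are Vishik's generators of the Chow ring of the maximal orthogonal Grassmannian.

\begin{thm}\label{mainq}
Let $q$ be an even-dimensional quadratic form of trivial discriminant and let $n\ge2$. Then $q$ becomes Witt equivalent to an anisotropic $n$-fold Pfister form over some field extension if and only if $e_{2^{n-1}-1}$ is not rational.
\end{thm}

For $\dim q=2^n$ this is contained in \cite[Theorem~1.4]{LSZ}. Theorem~\ref{outerq} is the counterpart for a non-trivial discriminant, and for $\dim q=2^n-2$ it is \cite[Theorem~1.6]{LSZ}.

The field $\Omega$ is the function field of the variety $Z$ of isomorphisms between the two torsors. Generic constructions of this kind were used for quadratic forms by Hoffmann \cite{Ho95} and by Hoffmann and Izhboldin \cite{HI00}. Our main observation is that $E/B\times Z$ is fibered over $E/B\times E'/B$ with fibers isomorphic to $B$, so that all its cycles come from the base. This way of using the Borel subgroup goes back to Grothendieck \cite{Gr58} and to the description of cycles on generic flag varieties in \cite{KM06}.

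We do not determine here which values of the $J$-invariant occur, and we do not compute the Tits index over $\Omega$.

\section{Preliminaries on torsors and normed Chow rings}

Throughout, $G$ is a quasi-split semisimple group over a field $k$, and $T\subset B$ are a maximal torus and a Borel subgroup defined over $k$. Let $K/k$ be the minimal Galois extension splitting $T$. We assume that $[K:k]$ is a power of $p$ and that $T$ is quasi-trivial. The latter holds if $G$ is split, adjoint or simply connected. It implies that all $B$-torsors over fields are trivial and that the variety $B$ is open in an affine space.

An extension $F/k$ is called \emph{admissible} if $F\otimes_kK$ is a field. This is no restriction if $G$ is split. Regular extensions of admissible fields are admissible.

We write $\Ch$ for Chow groups modulo $p$. For a smooth variety $V$ over an admissible field $F$ the \emph{normed Chow ring} $\Ch_K(V)$ is the quotient of $\Ch(V)$ by the images of the push-forwards from $V_{F\otimes_kL}$ for all $k\subsetneq L\subset K$ (see \cite{Fi19} and \cite[\S5]{GZ}). If $K=k$, it is $\Ch(V)$. Pullbacks are defined on normed Chow rings, and $\Ch^0_K(V)=\ff_p$ if $V$ is geometrically integral.

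Put $A=\Ch_K(G/B)$. The group $\Gal(K/k)$ permutes the Schubert classes, which form a basis of $\CH((G/B)_K)$. The motive of $G/B$ is a sum, over the orbits of this action, of Tate twists of the motives of the corresponding subfields of $K$ (see \cite{CGM05}). Hence, for an admissible $F$ the ring $\CH((G/B)_F)$ is the ring of invariants in $\CH((G/B)_K)$, and $\Ch_K((G/B)_F)=A$. The fixed Schubert classes form a basis of $A$, and the image of a class in $A$ is given by its coefficients at them modulo $p$. The same decomposition gives the K\"unneth formula
\begin{equation}\label{kun}
\Ch_K(V\times G/B)=\Ch_K(V)\otimes A,
\end{equation}
since the summands attached to the non-trivial orbits consist of norms.

We will use the following standard fact twice.

\begin{lem}\label{surj}
Let $f\colon V'\to V$ be a flat morphism of varieties of constant relative dimension. Assume that the fiber over every point of $V$ is open in an affine space over the residue field. Then $f^*\colon\CH(V)\to\CH(V')$ is surjective.
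\end{lem}
\begin{proof}
Let $S'\subset V'$ be an integral closed subvariety and let $S$ be the closure of its image. Over the generic point of $S$ the class of $S'$ is a multiple of the class of the whole fiber. Thus $[S']$ differs from a multiple of $f^*[S]$ by a class supported over a proper closed subset of $S$. We conclude by induction on $\dim S$.
\end{proof}

\section{Background on the $J$-invariant}\label{secJ}

Let $E$ be a $G$-torsor over an admissible field $F$ and let $Y=E/B$. The action map $E\times G/B\to Y$ and formula~\eqref{kun} give a ring homomorphism
$$\res_E\colon\Ch_K(Y)\to\Ch_K(E)\otimes A\to\Ch^0_K(E)\otimes A=A.$$
If $e$ is a point of $E$ over an admissible extension $F_1$ of $F$, then $\res_E$ is the scalar extension to $F_1$ followed by the identification $Y_{F_1}\simeq(G/B)_{F_1}$ given by $e$.

\begin{dfn}
We denote by $R(E)\subset A$ the image of $\res_E$ and call its elements \emph{rational}. The ideal of $A$ generated by the rational elements of positive degree is denoted by $I(E)$. The quotient $H(E)=A/I(E)$ is the \emph{$J$-invariant} of $E$.
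\end{dfn}

The ring $R(E)$ grows under admissible field extensions and commutes with directed unions of fields.

We write $P(-,t)$ for Poincar\'e polynomials. By \cite[Lemma~7.4 and Remark~7.5]{GZ} the ring $A$ is a free $R(E)$-module, and a basis is given by any basis of the realization of the normed upper motive of $Y$. Therefore $P(H(E),t)$ is the Poincar\'e polynomial of this motive, and
\begin{equation}\label{free}
P(A,t)=P(R(E),t)\cdot P(H(E),t).
\end{equation}
In particular, a field extension which does not change $I(E)$ does not change $R(E)$.

The image of the characteristic map is rational, so $H(E)$ is a quotient of the ring $C^*$ obtained from $A$ by dividing out the characteristic classes of positive degree. For split and for adjoint groups
$$C^*\simeq\ff_p[x_1,\ldots,x_r]/(x_1^{p^{k_1}},\ldots,x_r^{p^{k_r}}),\qquad \deg x_i=d_i,$$
where we arrange that $d_1\le\ldots\le d_r$ (see \cite{PSZ08} and \cite[\S8]{GZ}). Monomials are ordered by degree and then by the exponents of $x_r,x_{r-1},\ldots$ The integer $j_i$ is the least $j$ such that the image of $R(E)$ in $C^*$ contains the sum of $x_i^{p^{j}}$ and a combination of smaller monomials. One has
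$$P(H(E),t)=\prod_{i=1}^r\frac{t^{d_ip^{j_i}}-1}{t^{d_i}-1}.$$

\begin{lem}\label{spec}
Let $\EE\to V$ be a $G$-torsor over a smooth geometrically integral $F$-variety and let $\EE_\eta$ be its generic fiber. Then $R(\EE_\eta)\subset R(\EE_v)$ for every point $v$ of $V$ over an admissible extension of $F$.

In particular, if $V(F)\ne\emptyset$, then $R(E_{F(V)})=R(E)$ for every $G$-torsor $E$ over $F$.
\end{lem}
\begin{proof}
Every class on $\EE_\eta/B$ extends to a class $\xi\in\Ch_K(\EE/B)$. The variety $\EE$ is smooth and geometrically integral. Let $a\in A$ be the component in $\Ch^0_K(\EE)\otimes A$ of the pullback of $\xi$ to $\EE\times G/B$. By functoriality the restriction of $\xi$ to $\EE_v/B$ is mapped to $a$ by $\res_{\EE_v}$, and the same holds at the generic point. For the last statement take $\EE=E\times V$.
\end{proof}

\section{Rational cycles and the variety of isomorphisms}

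In this section $E$ and $E'$ are $G$-torsors over the same admissible field $F$. Put $Y=E/B$, $Y'=E'/B$ and $Z=\Isom_G(E,E')$. The variety $Z$ is a twisted form of $G$, so it is smooth and geometrically integral.

The group $G\times G$ satisfies our assumptions with the same field $K$. Hence we have the ring $R(E\times E')\subset A\otimes A$ of rational cycles on $Y\times Y'$.

\begin{prop}\label{diag}
The ring $R(E_{F(Z)})$ is the image of $R(E\times E')$ under the multiplication map $A\otimes A\to A$.
\end{prop}
\begin{proof}
Consider the morphism
$$\psi\colon Y\times Z\to Y\times Y',\qquad(y,\varphi)\mapsto(y,\varphi(y)).$$
Over a separable closure it is a $(G\times G)$-equivariant morphism to a homogeneous variety, so it is flat of constant relative dimension. A point $(y,y')$ of $Y\times Y'$ with residue field $\kappa$ defines $B$-subtorsors $E_y\subset E_\kappa$ and $E'_{y'}\subset E'_\kappa$. The fiber of $\psi$ over this point is $\Isom_B(E_y,E'_{y'})$. Both $B$-torsors are trivial, so the fiber is isomorphic to $B_\kappa$. By Lemma~\ref{surj} the map $\psi^*$ is surjective.

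The restriction to the generic fiber of $Y\times Z\to Z$ is surjective as well. Let $\varphi$ be the generic point of $Z$. We have shown that the graph $y\mapsto(y,\varphi(y))$ induces a surjection
$$\Ch_K(Y\times Y')\to\Ch_K(Y_{F(Z)}).$$

Now extend scalars to $F(Z\times E)$. Trivialize $E$ by its generic point $e$ and $E'$ by $\varphi(e)$. The graph becomes the diagonal embedding of $G/B$, and the pullback along the diagonal is the multiplication $A\otimes A\to A$.
\end{proof}

\begin{dfn}
The torsors $E$ and $E'$ are \emph{independent} if
$$R(E_{F(E')})=R(E)\qquad\text{and}\qquad R(E'_{F(E)})=R(E').$$
\end{dfn}

\begin{lem}\label{indep}
If $E$ and $E'$ are independent, then $R(E\times E')=R(E)\otimes R(E')$.
\end{lem}
\begin{proof}
External products of rational cycles are rational. Conversely, over $F(E')$ the variety $Y'$ is isomorphic to $G/B$. So formula~\eqref{kun} gives
$$R(E\times E')\subset R(E_{F(E')})\otimes A=R(E)\otimes A.$$
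In the same way $R(E\times E')\subset A\otimes R(E')$. As we work with vector spaces over $\ff_p$, the intersection of these two subspaces is $R(E)\otimes R(E')$.
\end{proof}

Proposition~\ref{diag} and Lemma~\ref{indep} give the following formula.

\begin{cor}\label{prod}
If $E$ and $E'$ are independent, then
$$R(E_{F(Z)})=R(E)\cdot R(E')\qquad\text{and}\qquad I(E_{F(Z)})=I(E)+I(E').$$
\end{cor}

\section{Amalgamation}

We say that a field extension $k'/k$ is \emph{pointed} if it is a directed union of function fields of smooth geometrically integral $k$-varieties having a $k$-point. Pointed extensions are regular. The field $k$ is pseudo algebraically closed if every geometrically integral $k$-variety has a $k$-point. In this case all regular extensions of $k$ are pointed.

For a regular extension $k'/k$ and any extension $F/k$ we write $F\cdot k'$ for the field of fractions of $F\otimes_kk'$.

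\begin{thm}\label{amal}
Let $k$ be any field and let $E$ and $E'$ be $G$-torsors over extensions $F$ and $F'$ of $k$. Assume that $F(E)/k$ and $F'(E')/k$ are pointed. Put $\Phi=F\cdot F'$ and let $\Omega$ be the function field of $\Isom_G(E_\Phi,E'_\Phi)$. Then $E_\Omega\simeq E'_\Omega$,
$$R(E_\Omega)=R(E)\cdot R(E')\qquad\text{and}\qquad I(E_\Omega)=I(E)+I(E').$$
\end{thm}
\begin{proof}
The fields $F$ and $F'$ are regular over $k$, and so are $\Phi$ and $\Omega$. If $k'/k$ is pointed, then $R(E_{F\cdot k'})=R(E)$ by Lemma~\ref{spec} and passage to the limit. Take $k'=F'(E')$. Then $F\cdot k'=\Phi(E')$, and we get
$$R(E)\subset R(E_\Phi)\subset R(E_{\Phi(E')})=R(E).$$
By symmetry $R(E')=R(E'_\Phi)=R(E'_{\Phi(E)})$. Thus $E_\Phi$ and $E'_\Phi$ are independent and have the same rational cycles as $E$ and $E'$ respectively. Apply Corollary~\ref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
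The extensions $F(E)/k$ and $F'(E')/k$ are regular and hence pointed. So Theorem~\ref{amal} applies.
\end{proof}

\begin{rem}
Some assumption on the fields is necessary. Let $k=F=\mathbb{Q}$, $G=\mathrm{PGL}_2$, $p=2$, and let $E$ correspond to the algebra $(-1,-1)$ with conic $X$. Let $E'$ correspond to the algebra $(u,v)$ over $F'=\mathbb{Q}(X)(u,v)$. The two torsors have the same non-trivial $J$-invariant, but $E$ is trivial over every field containing $F'$.
\end{rem}

In the next three corollaries $k$ is pseudo algebraically closed, all fields are regular extensions of $k$, and $E$ is a $G$-torsor over such a field $F$.

\begin{cor}\label{complete}
For a $G$-torsor $E'$ over $F'$ the following are equivalent:
\begin{enumerate}
\item $I(E)=I(E')$;
\item there is a common extension $\Omega$ of $F$ and $F'$ such that $E_\Omega\simeq E'_\Omega$, $I(E_\Omega)=I(E)$ and $I(E'_\Omega)=I(E')$.
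\end{enumerate}
In particular, an invariant of $G$-torsors which is preserved by all field extensions preserving the $J$-invariant is a function of the $J$-invariant.
\end{cor}
\begin{proof}
Theorem~\ref{main} shows that (1) implies (2). The converse is clear.
\end{proof}

Let $\mathcal{I}(G)$ be the set of the ideals $I(E')$, where $E'$ runs over all $G$-torsors over all fields.

\begin{cor}\label{values}
The set $\mathcal{I}(G)$ is closed under sums, and
$$\{I(E_\Omega)\mid \Omega\supset F\}=\{I\in\mathcal{I}(G)\mid I\supset I(E)\}.$$
\end{cor}
\begin{proof}
The first statement is immediate from Theorem~\ref{main}, and the inclusion of the left-hand side in the right-hand side is clear. If $I=I(E')$ contains $I(E)$, then Theorem~\ref{main} gives $\Omega$ with $I(E_\Omega)=I$.
\end{proof}

Let $G_1\subset G$ be a smooth closed subgroup, not necessarily connected. Choose an embedding $G_1\subset\mathrm{GL}_N$, put $V=\mathrm{GL}_N/G_1$, and let $\EE\to V$ be the $G$-torsor induced from $\mathrm{GL}_N\to V$. Put $I_{G_1}=I(\EE_\eta)$.

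\begin{cor}\label{subgroup}
If $E_\Omega$ is induced from a $G_1$-torsor, then $I(E_\Omega)\supset I(E)+I_{G_1}$. Equality holds for some such $\Omega$. In particular, $E$ can be reduced to $G_1$ without changing its $J$-invariant if and only if $I_{G_1}\subset I(E)$.
\end{cor}
\begin{proof}
By Hilbert's Theorem 90, every torsor over $\Omega$ induced from $G_1$ is a fiber $\EE_v$ with $v\in V(\Omega)$. So the inclusion follows from Lemma~\ref{spec}. For the equality apply Theorem~\ref{main} to $E$ and $\EE_\eta$.
\end{proof}

The following version puts no condition on the field of definition of $E$.

\begin{thm}\label{family}
Let $k$ be any field and let $E$ be a $G$-torsor over an admissible field $F$. Let $\EE\to V$ be a $G$-torsor over a smooth geometrically integral $F$-variety, with $\EE(F)\ne\emptyset$ and with generic fiber $E'$. Assume that $I(E'_{F(V\times E)})=I(E')$. Then there is a regular extension $\Omega$ of $F(V)$ such that $E_\Omega\simeq E'_\Omega$ and $R(E_\Omega)=R(E)\cdot R(E')$.
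\end{thm}
\begin{proof}
The function field of $E'$ is $F(\EE)$, and Lemma~\ref{spec} gives
$$R(E)=R(E_{F(V)})=R(E_{F(\EE)}).$$
By the assumption and~\eqref{free} we have $R(E'_{F(V\times E)})=R(E')$. Hence $E_{F(V)}$ and $E'$ are independent, and Corollary~\ref{prod} applies.
\end{proof}

To apply these results it is convenient to express the inclusion $I(E)\subset I(E')$ by the integers $j_i$.

\begin{lem}\label{binary}
Let $p=2$ and let $G$ be split or adjoint. Let $E$ and $E'$ be $G$-torsors over admissible fields with $P(H(E'),t)=1+t^w$. Assume that $x_i$ is the only generator of $C^*$ of degree $w$. Then $I(E)\subset I(E')$ if and only if the entry $j_i$ of $E$ is non-zero.
\end{lem}
\begin{proof}
The surjection $C^*\to H(E')$ kills the generators of degree different from $w$ and all products of two elements of positive degree. So $x_i$ is the only non-constant monomial with a non-zero image. Thus the inclusion fails exactly when the image in $C^*$ of some rational element of degree $w$ involves the monomial $x_i$. The other monomials of degree $w$ are products of generators of smaller degree and hence are smaller than $x_i$. Therefore such an element exists exactly when $j_i=0$.
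\end{proof}

\begin{example}
Let $k$ be algebraically closed of characteristic $0$, let $G$ be of type $\mathrm{E}_8$ and let $p=2$. The degrees $d_i$ are $3,5,9,15$. By \cite{S16} and \cite{GS10} there are torsors over extensions of $k$ with trivial Rost invariant and non-zero degree $5$ invariant, and they have $(j_1,\ldots,j_4)=(0,0,0,1)$. By Lemma~\ref{binary} and Corollary~\ref{values}, an arbitrary $G$-torsor acquires the value $(0,0,0,1)$ over some field extension if and only if $j_4\neq0$.
\end{example}

\section{Generic splitting by a given finite extension}

We compute one more way of lowering the $J$-invariant. Let $k$ be any field, let $E$ be a $G$-torsor over an admissible field $F$, and let $Y=E/B$. Let $L/F$ be a Galois extension of degree $p^s$ such that $L$ is admissible. Denote by $X$ the Weil restriction of $Y_L$ to $F$. For a field $\Omega\supset F$ we have $X(\Omega)\ne\emptyset$ exactly when $E$ is trivial over $L\otimes_F\Omega$.

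\begin{thm}\label{trunc}
The ring $R(E_{F(X)})$ is generated by $R(E)$ and the elements $a^{p^s}$ with $a\in A$. Thus $H(E_{F(X)})$ is the quotient of $H(E)$ by the $p^s$-th powers of its elements of positive degree.
\end{thm}
\begin{proof}
Put $M=L\otimes_kK$ and $\Lambda=\Gal(M/F)=\Gal(L/F)\times\Gal(K/k)$. This is a $p$-group. Over $M$ the variety $X$ is a product of copies of $Y$ indexed by $\tau\in\Gal(L/F)$. For a tuple $\mathbf w=(w_\tau)$ of elements of the Weyl group let $S_{\mathbf w}$ be the set of points $(y,(y_\tau))$ of $(Y\times X)_M$ such that the pair $(y,y_\tau)$ is in relative position $w_\tau$ for all $\tau$. These sets form a stratification, and $\Lambda$ permutes the strata. The stratum $S_{\mathbf w}$ is defined over the fixed field $F_{\mathbf w}$ of the stabilizer $\Lambda_{\mathbf w}$.

The projection $S_{\mathbf w}\to Y_{F_{\mathbf w}}$ is flat. Its fibers are Bruhat cells for the Weil restriction of $G_L$, which is a quasi-split group, so they are affine spaces. By Lemma~\ref{surj} and localization, $\CH(Y\times X)$ is generated by the push-forwards from $F_{\mathbf w}$ to $F$ of the classes
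\begin{equation}\label{gens}
\xi\cdot[\overline{S_{\mathbf w}}],\qquad \xi\in\CH(Y_{F_{\mathbf w}}).
\end{equation}
Hence $R(E_{F(X)})$ is spanned by the images of these push-forwards in $A$.

Assume that $\Lambda_{\mathbf w}\ne\Lambda$. In $\CH((G/B)_K)$ the push-forward of~\eqref{gens} gives an element of the form $\sum_{\lambda\in\Lambda/\Lambda_{\mathbf w}}\lambda(b)$. Its coefficients at the fixed Schubert classes are divisible by $p$, so its image in $A$ is zero.

If $\Lambda_{\mathbf w}=\Lambda$, then all $w_\tau$ are equal to one element $w$ fixed by $\Gal(K/k)$. Over $M$ the class $[\overline{S_{\mathbf w}}]$ is the product of the $p^s$ classes given by the conditions on the individual pairs $(y,y_\tau)$. Each of them restricts on the generic fiber over $X$ to the class $\sigma_w$ of the closure of $Bw^{-1}B/B$. So the image of~\eqref{gens} in $A$ is $\res_E(\xi)\cdot\sigma_w^{p^s}$. These classes $\sigma_w$ form a basis of $A$, and the map $a\mapsto a^{p^s}$ is a ring homomorphism. The theorem follows.
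\end{proof}

\section{Applications to quadratic forms}

In this section $p=2$ and all fields have characteristic different from $2$.

\medskip

{\bf Trivial discriminant.}

Let $q$ be a form of dimension $2m+2\ge4$ with trivial discriminant over $F$. It is given by a torsor $E$ under the split group $G=\mathrm{SO}_{2m+2}$. We recall some facts from \cite{Vi05} and \cite[\S\S86--88]{EKM}.

The Chow ring modulo $2$ of a component of the split maximal orthogonal Grassmannian has generators $e_1,\ldots,e_m$ with $\deg e_i=i$. The squarefree monomials form a basis, and $e_i^2=e_{2i}$, where $e_i=0$ for $i>m$. The subring of rational cycles is generated by the rational $e_i$. Put
$$D(q)=\{i\mid e_i\text{ is not rational}\}.$$
This set does not change under scaling and under adding hyperbolic planes. It is empty exactly for hyperbolic forms. For an anisotropic $n$-fold Pfister form with $n\ge2$ it equals $\{2^{n-1}-1\}$.

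The variety $E/B$ is the complete flag bundle of the tautological vector bundle on the Grassmannian. By the projective bundle theorem $A$ has a basis over the Chow ring of the Grassmannian consisting of characteristic classes, and $R(E)$ is the span of this basis over the subring generated by the $e_i$ with $i\notin D(q)$. Thus $D(q)$ and $R(E)$ determine each other. The indices of the rational $e_i$ form a set closed under doubling, and so does a union of two such sets. It follows that the product $R(E)\cdot R(E')$ corresponds to the intersection $D(q)\cap D(q')$.

Theorems~\ref{amal} and~\ref{trunc} now take the following form.

\begin{cor}
\textup{(a)} Let $q$ and $q'$ be forms of the same even dimension and of trivial discriminant over two extensions of an algebraically closed field. Then over some common extension $\Omega$ one has $q_\Omega\simeq q'_\Omega$ and $D(q_\Omega)=D(q)\cap D(q')$.

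\textup{(b)} Let $q$ be an even-dimensional form of trivial discriminant over $F$ and let $L/F$ be Galois of degree $2^s$. Then there is a regular extension $\Omega/F$ such that $q$ is hyperbolic over $L\otimes_F\Omega$ and $D(q_\Omega)=\{i\in D(q)\mid 2^s\nmid i\}$.
\end{cor}

Recall that an even-dimensional non-hyperbolic form has \emph{degree} $n$ if the last non-zero anisotropic form in its generic splitting tower is similar to an $n$-fold Pfister form (see \cite[\S25]{EKM}). The next statement contains Theorem~\ref{mainq}.

\begin{thm}\label{innerq}
Let $q$ be an even-dimensional form of trivial discriminant over $F$ and let $n\ge2$. The following are equivalent:
\begin{enumerate}
\item $2^{n-1}-1\in D(q)$;
\item over some extension of $F$ the form $q$ is Witt equivalent to an anisotropic $n$-fold Pfister form;
\item over some extension of $F$ the form $q$ has degree $n$.
\end{enumerate}
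\end{thm}
\begin{proof}
Clearly (2) implies (3). If (3) holds, then over a further extension $\Omega$ the anisotropic part of $q$ is similar to an $n$-fold Pfister form. Hence $\{2^{n-1}-1\}=D(q_\Omega)\subset D(q)$, which is (1).

Assume (1). Let $V=\mathbb{G}_m^n$ over $F$ and consider the Pfister form $\pi=\langle\!\langle t_1,\ldots,t_n\rangle\!\rangle$ over $V$. Add hyperbolic planes to $q$ or to $\pi$ to make the dimensions equal. The second form gives a $G$-torsor $\EE\to V$, which is trivial over the point $(1,\ldots,1)$. The form $\pi$ is anisotropic over $F_1(V)$ for every field $F_1\supset F$. So the set $D$ of the generic fiber is $\{2^{n-1}-1\}$ both over $F(V)$ and over $F(V\times E)$.

By Theorem~\ref{family} there is a field $\Omega$ over which $q$ is Witt equivalent to $\pi$ and
$$D(q_\Omega)=D(q)\cap\{2^{n-1}-1\}\ne\emptyset.$$
Thus $\pi_\Omega$ is not hyperbolic. Being a Pfister form, it is anisotropic.
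\end{proof}

{\bf Non-trivial discriminant.}

Let now $q$ be a form of dimension $2m$ over $F$ with a non-trivial discriminant $d$. We take $k=F$, $K=F(\sqrt d)$, and the adjoint quasi-split group $G$ of type ${}^2\mathrm{D}_m$ split by $K$. The form $q$ defines a $G$-torsor $E$, and forms which define isomorphic torsors are similar. By \cite[Table~5]{GZ} the ring $C^*$ has exactly one generator in each odd degree $w$ with $3\le w\le m$.

\begin{lem}\label{neigh}
If the anisotropic part of $q$ is a Pfister neighbour of dimension $2^n-2$ with $n\ge3$, then $P(H(E),t)=1+t^{2^{n-1}-1}$.
\end{lem}
\begin{proof}
The variety $E/B$ has a point over an extension of $F$ exactly when the associated Pfister form is isotropic there. By \cite[Corollary~2.15]{Ka13} its upper motive is that of the Pfister quadric. This is the Rost motive \cite{Ro98}, which over $F(E)$ is the sum of two Tate motives in degrees $0$ and $2^{n-1}-1$. The normed upper motive is a summand of its image in the category of normed motives. So $P(H(E),t)$ is as stated or equals $1$. In the second case $R(E)=A$ by~\eqref{free}, and $E/B$ has a zero-cycle of odd degree. This contradicts Springer's theorem.
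\end{proof}

\begin{thm}\label{outerq}
Let $n\ge3$ and $\dim q\ge2^n-2$. The anisotropic part of $q$ is a Pfister neighbour of dimension $2^n-2$ over some extension of $F$ if and only if the entry of degree $2^{n-1}-1$ of the normed $J$-invariant of $q$ is non-zero.
\end{thm}
\begin{proof}
Let $\Omega$ be such an extension. The complementary binary form of the neighbour is anisotropic and has discriminant $d$, so $\Omega$ is admissible. Since $I(E)\subset I(E_\Omega)$, the entry is non-zero by Lemmas~\ref{neigh} and~\ref{binary}.

Conversely, assume that the entry is non-zero. Over $V=\mathbb{G}_m^{n-1}$ let $\rho$ be the pure part of $\langle\!\langle t_1,\ldots,t_{n-1}\rangle\!\rangle$. Let $q'$ be the sum of $\langle1,-d\rangle\otimes\rho$ and hyperbolic planes, with $\dim q'=2m$. It defines a $G$-torsor $\EE\to V$. Over the point $(1,\ldots,1)$ the form $q'$ has Witt index $m-1$, so the fiber of $\EE$ reduces to $B$ and is trivial.

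Let $E'$ be the generic fiber. Over $F(V)$ and over $F(V\times E)$ the form $\langle1,-d\rangle\otimes\rho$ is an anisotropic Pfister neighbour of dimension $2^n-2$. By Lemma~\ref{neigh} the ideal $I(E')$ has the same codimension over both fields, so it does not change. By Lemma~\ref{binary} it contains $I(E)$. Theorem~\ref{family} gives a field $\Omega$ over which $q$ is similar to $q'$ and $I(E'_\Omega)=I(E')$. In particular, $E'_\Omega$ is non-trivial. Hence the Pfister form $\langle\!\langle d,t_1,\ldots,t_{n-1}\rangle\!\rangle$ and its neighbour $\langle1,-d\rangle\otimes\rho$ are anisotropic over $\Omega$.
\end{proof}

\end{document}
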